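\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The $C^2$ Lusin property of convex functions]{The $C^2$ Lusin property of convex functions and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U\subset\R^n$ be open and convex, and let $f:U\to\R$ be a convex function whose graph contains no line. We prove that for every $\eps>0$ there is a convex function $g\in C^2(U)$ with $\Ln(\{f\neq g\})<\eps$ and $f\leq g\leq f+\eps$. This was known with $C^{1,1}_{\rm loc}$ in place of $C^2$, for locally strongly convex $f$, and for $n=1$. The result solves a problem of Azagra and Haj\l asz and disproves a conjecture of Goldstein and Haj\l asz. The condition on lines is necessary unless $f$ is already $C^2$, and no modulus of continuity can be prescribed for the Hessian of $g$. We deduce that every convex body $W$ containing no line, compact or not, contains a convex body $W_\eps$ of class $C^2$ with $\Hn(\partial W\triangle\,\partial W_\eps)<\eps$.
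\end{abstract}

\maketitle

\section{Introduction and main results}

A function $f$ on an open subset of $\R^n$ has the \emph{Lusin property of class $\mathcal C$} if it can be turned into a member of $\mathcal C$ by changing it on a set of arbitrarily small Lebesgue measure $\Ln$. By Lusin's theorem, measurable functions have this property for the class of continuous functions. Federer \cite{Federer} and Whitney \cite{Whitney} proved that functions differentiable almost everywhere have it for the class $C^1$, and Calder\'on and Zygmund \cite{CZ} that $W^{k,p}$ functions have it for the class $C^k$.

Convex functions are twice differentiable almost everywhere, so the natural class for them is $C^2$. They do have the Lusin property of class $C^2$, by results of Alberti \cite{Alberti}, Imomkulov \cite{Imomkulov}, and Evans and Gangbo \cite{EGangbo}, but the modified function in these results need not be convex. This leads to the following question of Azagra and Haj\l asz \cite[Problems 1.2 and 1.3]{AH}. Throughout the paper, $U$ is a nonempty open convex subset of $\R^n$.

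\begin{prob}\label{problem}
{\em Which convex functions $f:U\to\R$ have the Lusin property of class $C^2_{\rm conv}(U)$, the class of convex functions in $C^2(U)$?}
\end{prob}

The corresponding question for $C^{1,1}_{\rm loc}$ was answered in \cite[Theorem 1.12]{AH} when $U=\R^n$, and by Azagra, Cappello and Haj\l asz \cite[Theorem 1.8]{ACH} in general: a convex function that is not $C^{1,1}_{\rm loc}$ has convex $C^{1,1}_{\rm loc}$ Lusin approximations exactly when its graph contains no line. For the class $C^2$ two cases have been settled. Azagra, Drake and Haj\l asz \cite{ADH} obtained locally strongly convex $C^2$ approximations of locally strongly convex functions, and Goldstein and Haj\l asz \cite{GH} treated all convex functions of one variable. In \cite[Conjecture 1.4]{GH} it is conjectured that, for each $n\geq2$, some convex function on the unit ball of $\R^n$ fails to have the Lusin property of class $C^2_{\rm conv}$.

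We show that there is no such function.

\begin{thm}\label{main}
Let $f:U\to\R$ be a convex function whose graph contains no line. Then for every $\eps>0$ there is a convex function $g\in C^2(U)$ such that
$$
\Ln(\{x\in U:\, f(x)\neq g(x)\})<\eps
\qquad\text{and}\qquad f\leq g\leq f+\eps \ \text{ on } U.
$$
\end{thm}

The hypothesis holds automatically when $U$ is bounded. When $U=\R^n$ it is equivalent to the essential coercivity assumed in \cite{AH}. If it fails, then $f$ cannot be modified at all. This is known (see \cite[Proposition 1.10]{AH} and \cite{ACH}), and we recall the reason.

\begin{prop}\label{rigid}
Let $f,g:U\to\R$ be convex, with $\Ln(\{f\neq g\})<\infty$. If the graph of $f$ contains a line, then $f=g$.
\end{prop}
\begin{proof}
Let $(v,c)\in\R^n\times\R$ be the direction of the line. By convexity, $U+\R v=U$ and $f(x+sv)=f(x)+cs$ for all $x\in U$, $s\in\R$. So $g-f$ is convex on each line in $U$ parallel to $v$. On almost every such line it vanishes off a set of finite length, hence identically. By continuity, $g=f$.
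\end{proof}

Together these statements solve Problem \ref{problem}.

\begin{cor}
A convex function $f:U\to\R$ has the Lusin property of class $C^2_{\rm conv}(U)$ if and only if $f\in C^2(U)$ or the graph of $f$ contains no line.
\end{cor}

We derive Theorem \ref{main} from a result in which the error $g-f$ is made to decay at any prescribed rate near $\partial U$ and at infinity. By a \emph{chord} of $U$ we mean a nonempty intersection of $U$ with a line.

\begin{thm}\label{fine}
Let $f:U\to\R$ be a convex function that is not affine on any chord of $U$. Then for every $\eps>0$ and every continuous $\eta:U\to(0,\infty)$ there is a convex function $g\in C^2(U)$ such that
$$
\Ln(\{x\in U:\, f(x)\neq g(x)\})<\eps
\qquad\text{and}\qquad f\leq g\leq f+\eta\ \text{ on } U.
$$
If $f\in C^{1,1}(U)$, we can also arrange that $\Lip(\nabla g)\leq\Lip(\nabla f)+\eps$.
\end{thm}

For $U=\R^n$ the hypotheses of the two theorems coincide. Theorem \ref{fine} also covers all strictly convex functions, and all nonaffine convex functions of one variable. In particular it contains the approximation with a variable error obtained in \cite{ADH,GH}, although we do not address the local strong convexity of $g$ proved in \cite{ADH}. The condition on chords cannot be omitted, even for bounded $U$.

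\begin{ex}
Let $U=(-1,1)^2$ and $f(x)=|x_1|$. If $g$ is convex and $f\leq g\leq f+\dist(\cdot,\partial U)$, then $g=f$.
\end{ex}
This is because on each vertical chord $g-f$ is convex and nonnegative, and tends to $0$ at both ends.

On sets of finite measure no hypothesis on $f$ is needed. The next result strengthens \cite[Theorem 1.4 and Corollary 1.6]{AH}, which give $g\in C^{1,1}(\R^n)$.

\begin{cor}\label{finite}
Let $f:U\to\R$ be convex, let $A\subset U$ be measurable with $\Ln(A)<\infty$, and let $\eps>0$. Then there is a convex function $g\in C^2(\R^n)$ with bounded Hessian such that $\Ln(\{x\in A:\, f(x)\neq g(x)\})<\eps$.
\end{cor}

We turn to convex bodies, by which we mean closed convex proper subsets of $\R^n$, $n\geq 2$, with nonempty interior. They need not be bounded. Their Lusin approximation by $C^{1,1}_{\rm loc}$ bodies was studied in \cite{AH,ACH}, and approximation by $C^2$ bodies was obtained in \cite{ADH2} under local strong convexity.

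\begin{cor}\label{bodies}
Let $W\subset\R^n$ be a convex body containing no line, for example a compact one. For every $\eps>0$ and every open set $V\supset\partial W$ there is a convex body $W_\eps\subset W$ whose boundary is a $C^2$ hypersurface contained in $V$, and such that
$$
\Hn(\partial W\setminus\partial W_\eps)+\Hn(\partial W_\eps\setminus\partial W)<\eps.
$$
\end{cor}

Here too the condition on lines cannot be dropped, by \cite[Corollary 1.13]{AH}. Finally, a standard lacunary series shows that the regularity $C^2$ in our theorems is optimal.

\begin{ex}
Let $\sigma$ be a modulus of continuity. There is a strongly convex $f\in C^2(\R^n)$ such that $\Ln(\{f=g\})=0$ for every $g\in C^2(\R^n)$ whose Hessian has, locally, a multiple of $\sigma$ as a modulus of continuity.
\end{ex}
\begin{proof}
Choose positive integers $N_k$, with $N_{k+1}/N_k$ an even integer, so that $h_k=\pi/N_k$ satisfies $\sigma(h_k)+h_k\sum_{i<k}N_i\leq4^{-k}$. Let $\varphi(s)=2+\sum_{k\geq1}2^{-k}\cos(N_ks)$, and let $f(x)=\sum_i\Phi(x_i)$, where $\Phi''=\varphi$. We have
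$$
|\varphi(s+h_k)-\varphi(s)+2^{1-k}\cos(N_ks)|\leq4^{-k}.
$$
Suppose that $\Ln(\{f=g\})>0$. Restricting to a suitable line parallel to the $x_1$-axis, we find a compact set $E\subset\R$ of positive length on which $\varphi$ has modulus of continuity $C\sigma$. Then $|\cos(N_ks)|\leq(C+1)2^{-k}$ on $E\cap(E-h_k)$, so the length of this set tends to $0$. But it tends to the length of $E$, a contradiction.
\end{proof}

Let us describe the proof of Theorem \ref{fine}. After a reduction to $f\in C^{1,1}_{\rm loc}$, we mollify $f$ with a variable radius $r(x)$ that vanishes outside a set of small measure. There are two requirements on $r$. For the Hessian of the result to be continuous, $r(x)$ should exceed every scale at which the mollified Hessian of $f$ at $x$ still oscillates. For the result to be convex we need, roughly, $r\nabla^2r\geq-\omega\nabla^2f$ with $\omega$ small. When $\nabla^2f$ degenerates, the second requirement prevents us from building $r$ out of bumps supported in balls. We use instead bumps supported in \emph{sections} $\{f<\ell\}$, with $\ell$ affine. These may be very long and thin, and the point is to show that their union has small measure. We observe that an oscillation of the mollified Hessian at one point persists on a set comparable to the whole section, whatever its shape (Lemma \ref{equi}). These sets obey a Vitali covering lemma, and the Lebesgue differentiation theorem then gives the required estimate.

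\section{Preliminaries and tools}

Here we collect the facts from convex geometry that will be needed. They are variants of known results, and we prove them in the form in which we use them.

We write $B(x,r)$ for an open ball, $|H|$ for the operator norm of a matrix $H$, and $E\Subset U$ if the closure of $E$ is a compact subset of $U$. Inequalities between symmetric matrices are meant in the sense of quadratic forms. We shall often use that a function $U\to(0,\infty]$ which is bounded away from $0$ on compact sets has a positive continuous minorant.

\begin{defn}
A \emph{section} of a convex function $f:U\to\R$ is a set $\{f<\ell\}=\{x\in U: f(x)<\ell(x)\}$, where $\ell$ is affine. We say that $f$ has \emph{property {\rm (S)}} if every point of $U$ belongs to a section $\{f<\ell\}\Subset U$.
\end{defn}

\begin{lem}\label{chords}
A convex function $f:U\to\R$ that is not affine on any chord of $U$ has property {\rm (S)}.
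\end{lem}
\begin{proof}
We may assume that the given point is $0$ and that $f\geq f(0)=0$. Let $\mu$ be the Minkowski functional of $U$, so that $U=\{\mu<1\}$, and let
$$
\Gamma=\{v\in\R^n:\ f(sv)=0\text{ whenever } s\geq0\text{ and } sv\in U\}.
$$
This is a closed cone, and by hypothesis it contains no line through $0$.

We claim that $\Gamma$ is convex. Let $v,w\in\Gamma\setminus\{0\}$. Since $\{f=0\}$ is convex,
\begin{equation}\label{triangle}
f(\alpha v+\beta w)=0\quad\text{if }\alpha,\beta\geq0\text{ and }\alpha\mu(v)+\beta\mu(w)<1.
\end{equation}
If $\mu(v+w)=\mu(v)+\mu(w)$, this gives $v+w\in\Gamma$. Suppose instead that $\mu(v+w)<\mu(v)+\mu(w)$. Then $v,w$ are linearly independent, and
$$
I=\{\alpha v+\beta w:\ \alpha,\beta\geq0,\ \alpha\mu(v)+\beta\mu(w)=1\}
$$
is a segment or a half-line. Its endpoints lie outside $U$, while its point $(v+w)/(\mu(v)+\mu(w))$ lies in $U$. Thus $I\cap U$ is a chord. By \eqref{triangle} and continuity $f$ vanishes on it, which is impossible. The claim follows.

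A closed convex cone without lines admits a vector $\xi$ with $\langle\xi,v\rangle<0$ for all $v\in\Gamma\setminus\{0\}$. Put $\ell_a(y)=a\langle\xi,y\rangle+a^2$. For each unit vector $e$ there is $s_e>0$ such that $s_ee\in U$ and either $f(s_ee)>0$ or $\langle\xi,e\rangle<0$. In both cases $e$ has a compact neighborhood $V_e$ in the unit sphere such that $s_eV_e\subset U$, and $f>\ell_a$ on $s_eV_e$ for all small $a>0$. Cover the sphere by finitely many $V_e$. For small $a>0$ the convex set $\{f<\ell_a\}$ contains $0$ and misses the corresponding sets $s_eV_e$. Hence it lies in the union of finitely many compact sets $[0,s_e]V_e\subset U$.
\end{proof}

The next lemma is the $C^{1,1}_{\rm loc}$ theorem of \cite{AH,ACH}, with additional control of the error and of the sections. As in \cite{ACH}, we use a convex envelope. The argument for its regularity goes back to Kirchheim and Kristensen \cite{KK}.

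\begin{lem}\label{C11}
Let $f:U\to\R$ be convex with property {\rm (S)}, let $\eps>0$, and let $\eta:U\to(0,\infty)$ be continuous. Then there is a convex $f_1\in C^{1,1}_{\rm loc}(U)$ with property {\rm (S)} such that $f\leq f_1\leq f+\eta$ and $\Ln(\{f_1\neq f\})<\eps$.
\end{lem}
\begin{proof}
The supremum of $\ell-f$, over all affine $\ell$ with $\{f<\ell\}\Subset U$, is a positive lower semicontinuous function. Decreasing $\eta$, we may therefore assume that
\begin{equation}\label{smalleta}
\text{for each $x\in U$ there is $\ell$ with $\{f<\ell\}\Subset U$ and $\ell(x)>f(x)+\eta(x)$.}
\end{equation}
Take a locally finite cover of $U$ by balls $B_i\Subset U$, $i\geq1$, and a partition of unity $\varphi_i\in C_c^\infty(B_i)$. Let $\Psi_{i,N}:B_i\to\R$ be the infimum of all functions $N|\cdot|^2+\ell$, $\ell$ affine, that majorize $f$ on $B_i$. Then $\Psi_{i,N}-N|\cdot|^2$ is concave. If $K_i=\Lip(f|_{B_i})$, the inequality $f(y)\leq f(x)+K_i^2/(4N)+N|y-x|^2$ shows that $f\leq\Psi_{i,N}\leq f+K_i^2/(4N)$. By Aleksandrov's theorem \cite[Theorem 6.9]{EG}, $f$ has a second order Taylor expansion at almost every $x\in B_i$, and at such a point $\Psi_{i,N}(x)=f(x)$ for all large $N$. So we can choose $\Psi_i=\Psi_{i,N_i}$ with $\Psi_i\leq f+\eta$ on $B_i$ and $\Ln(\{x\in B_i:\Psi_i(x)\neq f(x)\})<2^{-i}\eps$.

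The function $\Psi=\sum_i\varphi_i\Psi_i$ satisfies $f\leq\Psi\leq f+\eta$ and $\Ln(\{\Psi\neq f\})<\eps$. The $\Psi_i$ are semiconcave and locally Lipschitz, and the $\varphi_i$ are smooth and nonnegative, so $\Psi$ is locally semiconcave. Thus for each compact $Q\subset U$ there are $C_Q,s_Q>0$ with
\begin{equation}\label{semiconcave}
\Psi(y+v)+\Psi(y-v)-2\Psi(y)\leq C_Q|v|^2\qquad (y\in Q,\ |v|\leq s_Q).
\end{equation}
Let $f_1$ be the convex envelope of $\Psi$ on $U$. That is, $f_1(x)$ is the infimum of $\sum_{k=0}^n\lambda_k\Psi(x_k)$ over all convex combinations $x=\sum_{k=0}^n\lambda_kx_k$ of points of $U$. Then $f\leq f_1\leq\Psi$, and $f_1$ has property (S) by \eqref{smalleta}.

It remains to check the regularity near a point $x_0\in U$. Take $\ell$ as in \eqref{smalleta} for $x_0$, and let $Q$ be the closure of $\{f<\ell\}$. There is $c>0$ such that $\ell(x)-f_1(x)>2c$ for $x$ near $x_0$. For such $x$ and $0<\tau<c$, choose a convex combination with $\sum\lambda_k\Psi(x_k)<f_1(x)+\tau$. Then $\sum\lambda_k(\ell-f)(x_k)>c$. Hence for some $k$ we have $x_k\in Q$ and
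$$
\lambda_k\geq c':=\frac{c}{(n+1)\max_Q(\ell-f)}.
$$
Replacing $x_k$ by $x_k\pm v/\lambda_k$ and using \eqref{semiconcave}, we get
$$
f_1(x+v)+f_1(x-v)-2f_1(x)\leq (C_Q/c')|v|^2+2\tau\qquad(|v|\leq c's_Q).
$$
Let $\tau\to0$. It follows that $0\leq\nabla^2f_1\leq(C_Q/c')\,{\rm Id}$ near $x_0$ in the sense of distributions, so $f_1$ is $C^{1,1}$ there.
\end{proof}

Given a convex $f:U\to\R$ and an open convex set $\Omega\Subset U$, we define for $x\in\Omega$ and $t>0$
$$
\Sigma(x,t)=\{v\in\R^n:\ x\pm v\in\Omega,\ \ f(x+v)+f(x-v)-2f(x)<t\}.
$$
This is a bounded open convex set, symmetric about $0$, and it does not change if an affine function is added to $f$. By convexity,
\begin{equation}\label{doubling}
\Sigma(x,t)\subset\Sigma(x,\lambda t)\subset\lambda\Sigma(x,t)\qquad(\lambda\geq1).
\end{equation}
The sets $x+\Sigma(x,t)$ are the projections to $\R^n$ of the Macbeath regions \cite{Macbeath} of the epigraph of $f|_\Omega$. The inclusions \eqref{engulf} below are a form of a lemma of Ewald, Larman and Rogers \cite{ELR}.

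\begin{lem}\label{vitali}
Let $\Sigma_i=\Sigma(x_i,t_i)$ for $i=1,\dots,m$, and let $0<a\leq\frac12$ and $\gamma\geq1$. Then
$$
\Ln\Big(\bigcup_i(x_i+\gamma\Sigma_i)\Big)\leq\Big(\frac{13\gamma}{a}\Big)^n\,\Ln\Big(\bigcup_i(x_i+a\Sigma_i)\Big).
$$
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{engulf}
\tfrac14\Sigma(x,t)\subset\Sigma(y,t)\subset2\Sigma(x,t)\qquad\text{if } y=x+u,\ \ u\in\tfrac12\Sigma(x,t).
\end{equation}
We may assume that $f\geq f(x)=0$, so that $0\leq f<t$ on $x+\Sigma(x,t)$. If $v\in\frac12\Sigma(x,t)$, then $y\pm v\in x+\Sigma(x,t)$, and hence $v\in\Sigma(y,2t)\subset2\Sigma(y,t)$. If $v\in\Sigma(y,t)$, then $x\pm\frac v2=\frac12(y\pm v)+\frac12(x-u)\in\Omega$ and
$$
f(x+\tfrac v2)+f(x-\tfrac v2)\leq\frac{f(y+v)+f(y-v)}2+f(x-u)<\frac t2+f(x+u)+f(x-u)<t.
$$
This proves \eqref{engulf}.

Now go through the sets $x_i+a\Sigma_i$ in order of decreasing $t_i$, selecting each one that is disjoint from those already selected. For every $i$ there is a selected index $k$ with $t_k\geq t_i$ and a point $y\in(x_i+a\Sigma_i)\cap(x_k+a\Sigma_k)$. By \eqref{engulf},
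$$
\Sigma_i\subset4\Sigma(y,t_i)\subset4\Sigma(y,t_k)\subset8\Sigma_k.
$$
Therefore $x_i+\gamma\Sigma_i\subset x_k+(9a+8\gamma)\Sigma_k\subset x_k+13\gamma\Sigma_k$. Summing the measures of the last sets over the selected indices gives the result.
\end{proof}

The last lemma of this section places a section inside a dilate of $x+\Sigma(x,t)$. It relies on sections with a prescribed center of mass, a device familiar from the work of Caffarelli \cite{Caffarelli}.

\begin{lem}\label{sections}
Let $f:U\to\R$ be convex with property {\rm (S)}, and let $Q\subset U$ be compact. There are an open convex set $\Omega$ with $Q\subset\Omega\Subset U$ and constants $c>0$, $K\geq1$ such that, for all $x\in Q$ and $0<t\leq c$, some affine function $\ell$ satisfies
$$
\ell(x)-f(x)=t,\qquad \ell-f\leq Kt\ \text{ on }U,\qquad\{f<\ell\}\subset\Omega\cap\big(x+K\Sigma(x,t)\big).
$$
\end{lem}
\begin{proof}
By compactness there are $c,h>0$ and a finite family $\mathcal F$ of affine functions $\ell$, each with $\{f<\ell\}\Subset U$, such that $\max_{\ell\in\mathcal F}(\ell-f)$ is at least $2c$ on $Q$ and at most $h$ on $U$. Let $\Omega\Subset U$ be an open convex set containing the closures of these sections. Fix $x\in Q$ and $0<t\leq c$, and choose $\ell_0\in\mathcal F$ with $\ell_0(x)-f(x)\geq2c$.

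The function
$$
J(\xi)=\int_\Omega\big(f(x)+t+\langle\xi,y-x\rangle-f(y)\big)_+\,dy
$$
tends to $\infty$ as $|\xi|\to\infty$. It can be differentiated under the integral sign, since a concave function that is positive somewhere vanishes only on a null set. Let $\xi$ be a minimizer, and put $\ell_1(y)=f(x)+t+\langle\xi,y-x\rangle$ and $S=\Omega\cap\{f<\ell_1\}$. Then $\int_S(y-x)\,dy=\nabla J(\xi)=0$, so $x$ is the centroid of $S$. By Minkowski's theorem on centroids (see \cite{Schneider}), $x+v\in S$ implies $x-v/n\in S$.

For $x+v\in S$, concavity of $\ell_1-f$ on the segment $[x-v/n,x+v]$ gives $(\ell_1-f)(x+v)\leq(n+1)t$. Also $x\pm v/n\in S$, whence $v/n\in\Sigma(x,2t)$. Thus
\begin{equation}\label{centered}
\ell_1-f\leq(n+1)t\ \text{ on }\Omega,\qquad S\subset x+2n\Sigma(x,t).
\end{equation}

We now use $\ell_0$ to keep the section away from $\partial\Omega$. Let $\lambda=(n+2)t/c$ and $m=(n+2)h/c$, and consider the concave function
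$$
u=(\ell_1-f)+\lambda(\ell_0-f-c)=(1+\lambda)(\ell_2-f)\quad\text{on }U,
$$
where $\ell_2$ is affine. We have $u(x)\geq t+\lambda c\geq(1+\lambda)t$. By \eqref{centered}, $u<0$ on $\Omega\setminus\{f<\ell_0\}$. Since $\{f<\ell_0\}\Subset\Omega$ and the set $T=\{u>0\}$ is convex and contains $x$, it follows that $T\subset\Omega$. As $\lambda h=mt$, on $T$ we have
$$
u\leq(n+1+m)t\qquad\text{and}\qquad\ell_1-f>-mt.
$$
By the second inequality and concavity, $x+v\in T$ implies $x+v/(m+1)\in S$. Hence $T\subset x+K\Sigma(x,t)$, where $K=2n(m+1)\geq n+1+m$. To finish, subtract from $\ell_2$ the nonnegative constant $\ell_2(x)-f(x)-t$.
\end{proof}

\section{Proofs of the main results}

In the first two subsections $f\in C^{1,1}_{\rm loc}(U)$ is convex. Fix an even function $\rho\in C_c^\infty(B(0,1))$ with $\rho\geq0$ and $\int\rho=1$. For $x\in U$ and $0\leq s<\dist(x,\R^n\setminus U)$ let
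$$
F(x,s)=\int f(x+sy)\rho(y)\,dy.
$$
The function $F$ is jointly convex in $(x,s)$, and smooth where $s>0$. For $s>0$ we write
\begin{equation}\label{Hs}
H_s(x)=\int\nabla^2f(x+sy)\rho(y)\,dy=s^{-2}\int f(x+sy)\nabla^2\rho(y)\,dy.
\end{equation}
By the Lebesgue differentiation theorem, $H_s\to\nabla^2f$ almost everywhere as $s\to0$.

\subsection{A mollification with variable radius that preserves convexity}

\begin{defn}
Let $\omega:U\to(0,\infty)$ be continuous. An \emph{$\omega$-bump} is a nonnegative function $b\in C^{1,1}(\R^n)$, with compact support in $U$, such that
$$
b\leq\omega,\qquad|\nabla b|\leq\omega,\qquad b\,\nabla^2b\geq-\omega\,\nabla^2f\qquad\text{a.e. in }U.
$$
\end{defn}

Our radius will be a regularization of a supremum of bumps. It is defined by the implicit equation that Lieberman \cite{Lieberman} used to regularize distance functions. We mollify the supremum and $f$ with the same kernel and the same radius, and this is what makes the result convex.

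\begin{prop}\label{smoothing}
For every continuous $\eta:U\to(0,\infty)$ there is a continuous $\omega:U\to(0,\frac14]$ with the following property. Let $(b_i)$ be a sequence of $\omega$-bumps with $\|b_i\|_\infty+\|\nabla b_i\|_\infty\to0$, and let
$$
d=\sup_ib_i,\qquad Z=\{x\in U:\ d(x)=0\}.
$$
Then there is a continuous function $r$ with $\frac45d\leq r\leq\frac43d$ such that $g(x)=F(x,r(x))$ is defined on $U$ and satisfies:
\begin{itemize}
\item[(a)] $g$ is convex, $g\in C^{1,1}_{\rm loc}(U)$, and $g\in C^\infty(U\setminus Z)$;
\item[(b)] $f\leq g\leq f+\eta$ on $U$, $g=f$ on $Z$, and $\nabla^2g=\nabla^2f$ a.e. on $Z$;
\item[(c)] for $x\in U\setminus Z$ the quantity $|\nabla^2g(x)-H_{r(x)}(x)|$ is at most $\eta(x)$, and it tends to $0$ as $x$ tends to any point of $Z$.
\end{itemize}
\end{prop}
\begin{proof}
In this proof $C$ denotes constants depending only on $n$ and $\rho$. For $y\in U$ let $\kappa(y)=\frac12\min\{1,\dist(y,\R^n\setminus U)\}$, $B_y=B(y,\kappa(y))$, and
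$$
L(y)=1+\Lip(\nabla f|_{B_y}),\qquad\eta_*(y)=\min\Big\{1,\inf_{B_y}\eta\Big\}.
$$
The functions $L$ and $1/\eta_*$ are bounded on compact subsets of $U$. So we can choose a positive continuous $\omega$ with
\begin{equation}\label{omega}
12\,\omega\leq\kappa,\qquad L\,\omega\leq\theta\,\eta_*,
\end{equation}
where the constant $\theta\in(0,\frac1{32}]$ will be fixed in Step 3.

\smallskip
\emph{Step 1: the radius.} The function $d$ is $\frac14$-Lipschitz on $\R^n$. Let
$$
M(x,s)=\int d(x+sy)\rho(y)\,dy\qquad(s\geq0).
$$
This function is $\frac14$-Lipschitz in each variable, so for $x\in U$ the equation
\begin{equation}\label{implicit}
r(x)=M(x,r(x))
\end{equation}
has a unique solution $r(x)\geq0$, and $r$ is $\frac13$-Lipschitz. Since $M(x,0)=d(x)$, we have $|r-d|\leq r/4$, that is, $\frac45d\leq r\leq\frac43d$. In particular $2r<\kappa$, so $g$ is well defined, and $g=f$ on $Z$. For $s>0$ the function $M$ is smooth and $|\partial_sM|\leq\frac14$. By the implicit function theorem, $r$ and $g$ are smooth on the open set $U\setminus Z$.

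\smallskip
\emph{Step 2: $\nabla^2g\geq0$ on $U\setminus Z$.} Fix $x\in U\setminus Z$, and write
$$
r=r(x),\qquad L_0=1+\Lip(\nabla f|_{B(x,r)}),\qquad\lambda=\frac1{4L_0r}.
$$
If $y\in B(x,2r)$, then $\omega(y)\geq d(y)\geq d(x)-r/2\geq r/4$. Hence $B(x,r)\subset B(y,3r)\subset B_y$ by \eqref{omega}, and so
\begin{equation}\label{local}
L_0\leq L(y),\qquad L_0\,\omega(y)\leq\theta\min\{1,\eta(x)\},\qquad\frac{\omega(y)}{d(y)}\leq\frac{4\theta}{L_0r}<\lambda.
\end{equation}
Since $\|b_i\|_\infty\to0$, near $y$ the function $d$ is the maximum of the finitely many $b_i$ with $b_i(y)=d(y)$. For these we have $\omega/b_i<\lambda$ near $y$, so $\nabla^2b_i\geq-\lambda\nabla^2f$ a.e. near $y$, and $b_i+\lambda f$ is convex near $y$. Thus $d+\lambda f$ is locally convex, hence convex, on $B(x,2r)$. Consequently
\begin{equation}\label{jointly}
M+\lambda F\ \text{ is jointly convex near }(x,r).
\end{equation}

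Fix a unit vector $e$. We denote by primes the derivatives at $x$ in the direction $e$, and put $\zeta=(e,r')\in\R^{n+1}$. Differentiating $g=F(\cdot,r(\cdot))$ and \eqref{implicit} twice, we get
\begin{equation}\label{second}
g''=D^2F[\zeta,\zeta]+\partial_sF\;r'',\qquad(1-\partial_sM)\,r''=D^2M[\zeta,\zeta],
\end{equation}
where $D^2$ is the Hessian in all $n+1$ variables, and the derivatives of $F$ and $M$ are taken at $(x,r)$. As $\rho$ is even and $\nabla f$ is monotone,
\begin{equation}\label{Fs}
0\leq\partial_sF=\int\langle\nabla f(x+ry)-\nabla f(x),y\rangle\rho(y)\,dy\leq L_0r.
\end{equation}
We have $D^2F[\zeta,\zeta]\geq0$, and \eqref{jointly} and \eqref{second} give $r''\geq-\frac43\lambda D^2F[\zeta,\zeta]$. Therefore
$$
g''\geq\big(1-\tfrac43\lambda L_0r\big)D^2F[\zeta,\zeta]=\tfrac23D^2F[\zeta,\zeta]\geq0.
$$

\smallskip
\emph{Step 3: estimates on $U\setminus Z$.} We keep the notation of Step 2. Let $p=\sup_i|\nabla b_i|$ and $\beta(x)=\sup_{B(x,r(x))}p$. Then $\beta(x)\leq\frac14$, and $d$ is $\beta(x)$-Lipschitz on $B(x,r)$. Hence
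$$
\nabla_xM=\int\nabla d(x+ry)\rho(y)\,dy\quad\text{and}\quad\partial_sM=\int\langle\nabla d(x+ry),y\rangle\rho(y)\,dy
$$
are bounded by $\beta(x)$. Differentiating once more, with the derivative falling on the kernel, gives $|D^2M|\leq C\beta(x)/r$. By \eqref{implicit} and \eqref{second},
$$
|r'|\leq\tfrac43\beta(x),\qquad|r''|\leq C\beta(x)/r.
$$
Moreover
$$
D^2F[\zeta,\zeta]=\int\big\langle\nabla^2f(x+ry)(e+r'y),\,e+r'y\big\rangle\rho(y)\,dy.
$$
Together with \eqref{second} and \eqref{Fs}, this yields
\begin{equation}\label{error}
|\nabla^2g(x)-H_r(x)|\leq CL_0\beta(x).
\end{equation}
Since $p\leq\omega$, we have $L_0\beta(x)\leq\theta\eta(x)$ by \eqref{local}. We fix $\theta$ so that $C\theta\leq1$ for the constant in \eqref{error}, and obtain the first part of (c). The function $p$ is continuous, because $\|\nabla b_i\|_\infty\to0$. It vanishes on $Z$, because every $b_i$ has a minimum at each point of $Z$. So $\beta(x)\to0$ as $x$ tends to a point of $Z$. As $L_0\leq L(x)$ is locally bounded, (c) follows.

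Jensen's inequality, Taylor's formula and \eqref{Fs} also give
\begin{equation}\label{lower}
0\leq g(x)-f(x)\leq L(x)r(x)^2,\qquad|\nabla g(x)-\nabla f(x)|\leq2L(x)r(x).
\end{equation}
By \eqref{omega}, $Lr^2\leq\frac43L\omega\leq\eta$, so $f\leq g\leq f+\eta$.

\smallskip
\emph{Step 4: regularity across $Z$.} Let $u=g-f$. For $z\in Z$ we have $r(x)\leq|x-z|/3$. So by \eqref{lower}, $u$ is differentiable at $z$ with $\nabla u(z)=0$, and $|\nabla u(x)|\leq L(x)|x-z|$ for all $x\in U$. This bounds the increment of $\nabla u$ along a segment that meets $Z$. Along a segment that misses $Z$ we use that $|\nabla^2u|\leq CL$ a.e. in $U\setminus Z$, by \eqref{error}. Thus $\nabla u$ is locally Lipschitz on $U$. It vanishes on $Z$, so $\nabla^2u=0$ a.e. on $Z$. Hence $g\in C^{1,1}_{\rm loc}(U)$ and $\nabla^2g=\nabla^2f\geq0$ a.e. on $Z$. With Step 2, this shows that $g$ is convex.
\end{proof}

\subsection{Covering the oscillations of the Hessian by bumps}

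We shall use two elementary inequalities. If $\phi\geq0$ on $\overline B(y,s)$ and $\nabla\phi$ is $L$-Lipschitz there, then
\begin{equation}\label{nonneg}
|\nabla\phi(y)|\leq\frac{\phi(y)}s+\frac{Ls}2,\qquad\phi\leq2\phi(y)+Ls^2\ \text{ on }\overline B(y,s).
\end{equation}
Both follow from $0\leq\phi(y\pm z)\leq\phi(y)\pm\langle\nabla\phi(y),z\rangle+\frac L2|z|^2$, valid for $|z|\leq s$.

The following lemma says that $H_s$ varies slowly on $x+\Sigma(x,s^2)$, a set which may be far longer than $s$.

\begin{lem}\label{equi}
Let $\Omega\Subset U$ be open and convex. Choose $s_0,L>0$ such that $\overline\Omega+\overline B(0,s_0)\subset U$ and $\nabla f$ is $L$-Lipschitz on this set, and let $K_1=(2+L)\int|\nabla^2\rho|$. If $x\in\Omega$, $0<s\leq s_0$ and $0<a\leq1$, then
$$
|H_s(x+v)-H_s(x)|\leq K_1a\qquad\text{for all }v\in a\Sigma(x,s^2).
$$
\end{lem}
\begin{proof}
We may assume that $f\geq f(x)=0$. Write $v=aw$ with $w\in\Sigma(x,s^2)$, so that $f(x\pm w)<s^2$. By \eqref{nonneg}, $f(x\pm w+sy)\leq(2+L)s^2$ for $|y|\leq1$. Thus the convex function $\tau\mapsto f(x+\tau w+sy)$ maps $[-1,1]$ into $[0,(2+L)s^2]$. Its slope on $[0,a]$ lies between its slopes on $[-1,0]$ and on $[0,1]$, so
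$$
|f(x+v+sy)-f(x+sy)|\leq a(2+L)s^2\qquad(|y|\leq1).
$$
Now apply the second formula in \eqref{Hs}.
\end{proof}

\begin{prop}\label{covering}
Assume that $f$ has property {\rm (S)}. Let $Q\subset U$ be compact, let $\omega:U\to(0,\infty)$ be continuous, and let $\delta>0$. Then there is $R_0\in(0,\dist(Q,\R^n\setminus U))$ such that, whenever $0<R'<R\leq R_0$, some finite family $\mathcal B$ of $\omega$-bumps satisfies:
\begin{itemize}
\item[(i)] $\Ln\big(\bigcup_{b\in\mathcal B}\{b>0\}\big)<\delta$;
\item[(ii)] if $x\in Q$, $R'\leq s\leq R$ and $|H_s(x)-H_R(x)|\geq\delta$, then $b(x)>2s$ for some $b\in\mathcal B$.
\end{itemize}
\end{prop}
\begin{proof}
Take $\Omega,c,K$ from Lemma \ref{sections}, and then $s_0,L,K_1$ from Lemma \ref{equi}. Let $\omega_0=\min_{\overline\Omega}\omega$ and $a=\min\{\frac12,\frac\delta{4K_1}\}$. Choose $\Lambda\geq1$ with
$$
6K(K+L)\Lambda^{-1}\leq\omega_0,\qquad18K^3\Lambda^{-2}\leq\omega_0.
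$$
For $0<\tau\leq s_0$ consider the open set
$$
E_\tau=\{y\in\Omega:\ |H_s(y)-H_{s'}(y)|>\delta/3\ \text{ for some }s,s'\in(0,\tau]\}.
$$
Since $H_s$ converges a.e. and $\Omega$ is bounded, $\Ln(E_\tau)\to0$ as $\tau\to0$. So we can fix $R_0>0$ such that
\begin{equation}\label{R0}
\Lambda R_0\leq\min\{s_0,\sqrt c\},\qquad3K^2R_0\leq\omega_0,\qquad\Big(\frac{13K\Lambda^2}a\Big)^n\Ln(E_{R_0})<\delta.
\end{equation}

Given $x\in Q$ and $0<s\leq R_0$, let $t=\Lambda^2s^2$, let $\ell$ be the affine function given by Lemma \ref{sections} for $x$ and $t$, and define
$$
b=b_{x,s}=3s\,t^{-2}(\ell-f)_+^2,
$$
extended by $0$ outside $U$. This is a $C^{1,1}$ function supported in $\overline\Omega$. By \eqref{doubling},
\begin{equation}\label{support}
b(x)=3s,\qquad\{b>0\}\subset x+K\Lambda^2\Sigma(x,s^2).
\end{equation}
We check that $b$ is an $\omega$-bump. It suffices to do so on $\{b>0\}$, where $0<\ell-f\leq Kt$. First, $b\leq3K^2s\leq\omega_0$. Next, \eqref{nonneg} for $\phi=Kt+f-\ell$, on balls of radius $\sqrt t\leq s_0$, gives $|\nabla(\ell-f)|\leq(K+L)\sqrt t$. Therefore
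$$
|\nabla b|\leq6K(K+L)\frac s{\sqrt t}=6K(K+L)\Lambda^{-1}\leq\omega_0.
$$
Finally, $\nabla^2b\geq-6st^{-2}(\ell-f)\nabla^2f$ a.e. on $\{b>0\}$, so
$$
b\,\nabla^2b\geq-18s^2t^{-4}(\ell-f)^3\,\nabla^2f\geq-18K^3\Lambda^{-2}\,\nabla^2f\geq-\omega_0\nabla^2f.
$$

Now let $0<R'<R\leq R_0$. The set
$$
P=\{(x,s)\in Q\times[R',R]:\ |H_s(x)-H_R(x)|\geq\delta\}
$$
is compact. By \eqref{support} it is covered by the open sets $\{(x',s'):b_{x,s}(x')>2s'\}$ with $(x,s)\in P$. Take a finite subcover, indexed by points $(x_i,s_i)\in P$, and let $\mathcal B$ consist of the bumps $b_{x_i,s_i}$. Then (ii) holds.

To prove (i), let $\Sigma_i=\Sigma(x_i,s_i^2)$. Since $\Sigma_i\subset\Sigma(x_i,R^2)$, Lemma \ref{equi} applies on $x_i+a\Sigma_i$ at both of the scales $s_i$ and $R$. It gives
$$
|H_{s_i}-H_R|\geq\delta-2K_1a\geq\delta/2\qquad\text{on }x_i+a\Sigma_i.
$$
Thus $x_i+a\Sigma_i\subset E_{R_0}$ for every $i$. Now (i) follows from \eqref{support}, Lemma \ref{vitali} with $\gamma=K\Lambda^2$, and \eqref{R0}.
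\end{proof}

\subsection{Proof of Theorem \ref{fine}}

By Lemma \ref{chords}, $f$ has property (S). By Lemma \ref{C11}, applied with $\eps/2$ and $\eta/2$, it is enough to construct $g$ when $f\in C^{1,1}_{\rm loc}(U)$ and $f$ has property (S). If $f\in C^{1,1}(U)$ from the start, we skip this reduction. We may assume that $\eta\leq\eps<1$. Let $\omega$ be given by Proposition \ref{smoothing}.

Write $U=\bigcup_{j\geq1}Q_j$, with $Q_j$ compact and contained in the interior of $Q_{j+1}$. Apply Proposition \ref{covering} with $Q_j$, $2^{-j}\omega$ and $2^{-j}\eps$ in place of $Q$, $\omega$ and $\delta$, and call the resulting radius $R_{0,j}$. Choose a strictly decreasing sequence $R_j\to0$ with $R_j\leq R_{0,j}$, and let $\mathcal B_j$ be the family corresponding to $R'=R_{j+1}$ and $R=R_j$.

Arrange the members of all the $\mathcal B_j$ in a sequence $(b_i)$, adding zero functions if there are only finitely many. These are $\omega$-bumps, and $\|b_i\|_\infty+\|\nabla b_i\|_\infty\to0$. Let $d,Z,r,g$ be as in Proposition \ref{smoothing}. Then $g$ is convex, $f\leq g\leq f+\eta$, and
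$$
\Ln(\{f\neq g\})\leq\Ln(U\setminus Z)<\sum_{j\geq1}2^{-j}\eps=\eps.
$$

It remains to show that $g\in C^2(U)$. If $s\geq r(x)$, then $d(x)\leq\frac54s\leq 2s$. So part (ii) of Proposition \ref{covering} shows that
$$
|H_s(x)-H_{R_j}(x)|<2^{-j}\qquad\text{if }x\in Q_j,\quad R_{j+1}\leq s\leq R_j,\quad s\geq r(x).
$$
Adding these inequalities over consecutive ranges of $s$, we obtain for every $k$
\begin{equation}\label{cauchy}
|H_s(x)-H_{R_k}(x)|\leq2^{1-k}\qquad\text{if }x\in Q_k,\quad0<s\leq R_k,\quad s\geq r(x).
\end{equation}
On $Z$ we have $r=0$, so \eqref{cauchy} shows that $\lim_{s\to0}H_s$ exists at every point of $Z$. Define
$$
G(x)=\begin{cases}\lim_{s\to0}H_s(x)&\text{if }x\in Z,\\ \nabla^2g(x)&\text{if }x\in U\setminus Z.\end{cases}
$$
Then $G$ is continuous on the open set $U\setminus Z$. Let $z\in Z$, and let $k$ be so large that $z$ is interior to $Q_k$. Near $z$ we have $r\leq R_k$. Hence \eqref{cauchy} and Proposition \ref{smoothing}(c) give
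$$
|G(z)-H_{R_k}(z)|\leq2^{1-k},\qquad\limsup_{x\to z}|G(x)-H_{R_k}(x)|\leq2^{1-k}.
$$
Since $H_{R_k}$ is continuous, $\limsup_{x\to z}|G(x)-G(z)|\leq2^{2-k}$. Letting $k\to\infty$, we conclude that $G$ is continuous on $U$.

Almost everywhere on $Z$ we have $G=\nabla^2f=\nabla^2g$. So the derivative of the locally Lipschitz map $\nabla g$ agrees a.e. in $U$ with the continuous function $G$. It follows that $g\in C^2(U)$ and $\nabla^2g=G$.

Finally, if $f\in C^{1,1}(U)$, then $|H_s|\leq\Lip(\nabla f)$ for all $s$. By Proposition \ref{smoothing}(c), $|G|\leq\Lip(\nabla f)+\eps$ on $U$. \qed

\subsection{Proof of Theorem \ref{main}}

If $U=\R^n$, every chord is a line and Theorem \ref{fine} applies. Suppose that $U\neq\R^n$ and $\eps<1$. We shall modify $f$ so that it is not affine on any chord.

Let $\bar f:\R^n\to\R\cup\{\infty\}$ be the function whose epigraph is the closure of the epigraph of $f$. This closure contains no line, since otherwise it would be invariant under translations along that line, and the graph of $f$ would contain a line. By \cite[Corollaries 13.4.2 and 14.2.2]{Rockafellar}, a closed proper convex function that is not finite and affine on any line has bounded sublevel sets after a suitable linear function is subtracted. So we may assume that $f\geq0$ and that all the sets $\{f<m\}$ are bounded.

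The function $\dist(\cdot,\partial U)$ is concave on $U$. For $m\geq1$ consider the convex function $\psi_m=m-N_m\dist(\cdot,\partial U)$. We have
$$
\{\psi_m>f\}\subset\{f<m\}\cap\{\dist(\cdot,\partial U)<m/N_m\},
$$
and we take $N_m\geq m^2$ so large that this set has measure less than $2^{-m-1}\eps$. With $c_m=2^{-m-1}\eps/m$, let
$$
f_1=f+\sum_mc_m(\psi_m-f)_+=\Big(1-\sum_mc_m\Big)f+\sum_mc_m\max\{f,\psi_m\}.
$$
Then $f_1$ is convex, $f\leq f_1\leq f+\eps/2$, and $\Ln(\{f_1\neq f\})<\eps/2$.

Suppose that $f_1$ is affine on a chord $I$. Then so is each convex summand in the last expression. Hence $f$ and all the functions $(\psi_m-f)_+$ are affine on $I$. By hypothesis $I$ is not a line, so it has an endpoint in $\partial U$, at which $f|_I$ has a finite limit. For large $m$, the function $(\psi_m-f)_+$ is positive on $I$ near this endpoint and vanishes on a fixed nondegenerate compact subsegment of $I$. So it is not affine on $I$, a contradiction.

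Theorem \ref{fine}, applied to $f_1$ with $\eps/2$ in place of both $\eps$ and $\eta$, now gives the required $g$. \qed

\subsection{Proof of Corollary \ref{finite}}

Choose a bounded open convex set $\Omega\subset U$ with $\Ln(A\setminus\Omega)<\eps/3$. By \cite[Corollary 1.6]{AH}, there is a convex $f_1\in C^{1,1}(\R^n)$ that agrees with $f$ on $\Omega$ outside a set of measure less than $\eps/3$. The function $f_2=f_1+\dist(\cdot,\Omega)^2$ is convex, belongs to $C^{1,1}(\R^n)$, and equals $f_1$ on $\Omega$. It grows quadratically, so it is not affine on any line. Apply Theorem \ref{fine}, including its last assertion, to $f_2$ and $\eps/3$. \qed

\subsection{Proof of Corollary \ref{bodies}}

We pass from functions to bodies by the method of \cite{AH,ACH}. Assume that $0$ is interior to $W$, and let $\mu$ be the Minkowski functional of $W$, a Lipschitz convex function. If $\mu$ were affine on a line, it would be constant there, because $\mu\geq0$. A dilate of $W$ would then contain that line. So Theorem \ref{fine} applies to $\mu$.

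On the closed set $W\setminus V$ we have $\mu<1$. Hence there is a continuous $\eta:\R^n\to(0,\frac12]$ such that
\begin{equation}\label{etaV}
\eta(x)<1-\mu(y)\qquad\text{whenever }y\in W\setminus V\text{ and }|y|\leq|x|.
\end{equation}
Take a convex $g\in C^2(\R^n)$ such that $\mu\leq g\leq\mu+\eta$ and the set $E=\{g\neq\mu\}$ satisfies $\Lip(\mu)\Ln(E)<\eps/2$. By the coarea formula,
$$
\int_1^2\Hn(E\cap\{\mu=t\})\,dt\leq\int_E|\nabla\mu|<\frac\eps2.
$$
Fix $t\in(1,2)$ with $\Hn(E\cap\{\mu=t\})<\eps/2$, and let $W_\eps=\{y:\ g(ty)\leq t\}$. Then $\frac12W\subset W_\eps\subset W$. Since $g(0)<t$, the number $t$ is a regular value of the convex function $g$. So $\partial W_\eps=\{y:g(ty)=t\}$ is a $C^2$ hypersurface. For $y\in\partial W_\eps$ we have $1-\mu(y)\leq\eta(ty)$, and thus $y\in V$ by \eqref{etaV}. Moreover $\partial W\setminus\partial W_\eps=t^{-1}(E\cap\{\mu=t\})$, so
$$
\Hn(\partial W\setminus\partial W_\eps)<\eps/2.
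$$

Now let $y\in\partial W_\eps\setminus\partial W$, and let $\nu$ be the outer unit normal to $W_\eps$ at $y$. The function $\langle\cdot,\nu\rangle$ is bounded above on $W\subset2W_\eps$, so $y+s\nu\in\partial W$ for some $s>0$. This point is not in $W_\eps$, and its nearest point in $W_\eps$ is $y$. Thus $\partial W_\eps\setminus\partial W$ is contained in the image of $\partial W\setminus\partial W_\eps$ under the nearest point projection onto $W_\eps$, which is $1$-Lipschitz. Therefore $\Hn(\partial W_\eps\setminus\partial W)<\eps/2$ as well. \qed

\end{document}
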